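\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ER}{E_{Rest}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\Route}{\textsc{Route}}
\newcommand{\Insert}{\textsc{Insert}}
\newcommand{\Delete}{\textsc{Delete}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{invariant}[theorem]{Invariant}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Maintaining Expander Decompositions via Static Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
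\maketitle

\begin{abstract}
Hua, Kyng, Probst Gutenberg and Wu showed that an expander decomposition of a directed graph can be maintained under edge deletions, vertex splits and self-loop insertions by doing nothing but splitting clusters along sparse cuts. We give a short proof of their theorem in which all subpolynomial factors become polylogarithmic: $\tO(m)$ updates take total time $\tO(m/\phi^2)$.

The only result we import is the undirected cut-matching game. The rest is one static flow routine, one counting argument and one potential function. Witnesses are never repaired and flows are never warm-started. We thereby avoid both the recursive witness repair of the original proof and the dynamic push-pull-relabel algorithm of Sulser and Probst Gutenberg.
\end{abstract}

\section{Introduction}

Expander decompositions reduce problems on arbitrary graphs to problems on well-connected ones. In static graphs, this reduction gave the first near-linear time Laplacian solver \cite{ST04}. In dynamic graphs, it underlies data structures for spanning forests \cite{NSW17}, reachability \cite{BGS20} and cuts \cite{GRST21}. A decomposition is easiest to use if it only gets finer over time, and Hua, Kyng, Probst Gutenberg and Wu \cite{HKPW23} showed how to maintain one with this property. The purpose of this article is to give a simpler proof of their result.

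\subsection{Expanders and Expander Decompositions}

Let $G=(V,E)$ be a directed, unweighted multi-graph and $\overleftarrow{G}$ its reverse. Each edge has two \emph{ports}, one at its tail and one at its head. The volume $\vol_G(S)$ is the number of ports at vertices of $S$, and $E_G(S,\overline S)$ is the set of edges from $S$ to $\overline S=V\setminus S$.

\begin{definition}[Expander]
A cut $(S,\overline S)$ is \emph{$\phi$-sparse} if
\[
\min\{|E_G(S,\overline S)|,\,|E_G(\overline S,S)|\}<\phi\cdot\min\{\vol_G(S),\,\vol_G(\overline S)\}.
\]
A graph without $\phi$-sparse cuts is a \emph{$\phi$-expander}.
\end{definition}

\begin{definition}[Expander Decomposition]
A \emph{$(\beta,\phi)$-expander decomposition} of an $m$-edge graph $G$ consists of a partition $\cX$ of $V$ into \emph{clusters} and an edge set $\ER$ such that (1) $G[X]$ is a $\phi$-expander for all $X\in\cX$, (2) $|\ER|\le\beta\phi m$, and (3) contracting the clusters in $G\setminus \ER$ leaves no cycle other than self-loops.
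\end{definition}

A graph is \emph{undirected} if its edges come in anti-parallel pairs. In that case $\ER$ is required to consist of all edges between clusters, and may have size $2\beta\phi m$.

\subsection{The Meta-Algorithm for Expander Decomposition}

The folklore \emph{meta-algorithm} starts from $\cX=\{V\}$ and $\ER=\emptyset$ and repeats the following step for as long as it can.
\begin{quote}
\textbf{Cut step.} Take a $\phi$-sparse cut $(S,X\setminus S)$ of $G[X]$ for some $X\in\cX$. Replace $X$ by $S$ and $X\setminus S$. Add the smaller of $E_G(S,X\setminus S)$ and $E_G(X\setminus S,S)$ to $\ER$ (both, if $G$ is undirected).
\end{quote}
In a dynamic graph, one resumes after each update. An efficient implementation is allowed to stop once all clusters are $\phi'$-expanders, for some $\phi'$ slightly below $\phi$.

\paragraph{Static Graphs.} The meta-algorithm goes back to \cite{KVV04}. Saranurak and Wang \cite{SW19} compute undirected decompositions in time $\tO(m/\phi)$. Directed decompositions were introduced in \cite{BGS20}; for recent fast algorithms see \cite{FLL25,Vau26}.

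\paragraph{Dynamic Graphs.} The first efficient dynamic implementation of the meta-algorithm is that of \cite{HKPW23}. It embeds an expander, the \emph{witness}, into each cluster and repairs it after batches of updates. Each level of batching raises the expansion of the witness to a constant power. Only few levels are therefore affordable, and the overhead is $m^{o(1)}$.

Sulser and Probst Gutenberg \cite{SP24} obtained polylogarithmic overhead for edge deletions, with a proof that is the simplest we are aware of. They replace batching by a dynamic flow algorithm, push-pull-relabel, which copes with negative excess and with labels that move in both directions. For undirected graphs under edge deletions, a refining decomposition based on pruning also appears in \cite{PSZZ26}.

\subsection{Our Contribution}

\begin{theorem}[Dynamic Expander Decomposition]\label{thm:main}
Let $G$ be a directed or undirected graph with initially $m$ edges that undergoes edge deletions, vertex splits and self-loop insertions. Given $\phi\in(0,1)$ and an upper bound $M$ on $m$ plus the number of updates, a randomized algorithm maintains $(\cX,\ER)$ such that:
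\begin{enumerate}[itemsep=0pt]
\item The algorithm changes $(\cX,\ER)$ only by cut steps. In particular, $\cX$ refines all its earlier versions and $\ER$ contains all its earlier versions.
\item $|\ER|=O(\phi M\log M)$, and contracting the clusters in $G\setminus\ER$ leaves no cycle other than self-loops.
\item With high probability, even against an adaptive adversary, every cluster is an $\Omega(\phi/\log^3M)$-expander after every update.
\item The total time is $\tO(M/\phi^2)$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{HKPW23} follows by rescaling $\phi$.

\begin{corollary}[Main theorem of \cite{HKPW23}]
Let $\phi\in(0,1)$, $1\le L_{max}=O(\sqrt{\log\log m})$ and $\gamma=(\log m)^{4^{O(L_{max})}}$. Under $\tO(m)$ updates as above, a $(\gamma,\phi/\gamma)$-expander decomposition can be maintained by cut steps, with high probability, in total time $\tO(m^{1+1/L_{max}}\gamma/\phi^2)$.
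\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $M=\tO(m)$ and parameter $\phi m/(CM\log M)$ for a large constant $C$. Then $|\ER|\le\phi m$, and the clusters are $\phi/\gamma_0$-expanders for $\gamma_0=O((M/m)\log^4M)=\log^{O(1)}m$. This is a $(\gamma,\phi/\gamma)$-expander decomposition for every $\gamma\ge\gamma_0$. The time is $\tO(m/\phi^2)$.
\end{proof}

Polylogarithmic overhead for edge deletions is already known from \cite{SP24}. Our contribution is the proof, which handles all three types of updates at once.

\subsection{Techniques}

\paragraph{Covering Ports.} We embed a witness whose nodes are the ports of a cluster. When an update destroys an embedding path, we discard the path and declare its two ends \emph{uncovered}. The witness continues to certify every set $S$ that has few uncovered ports.

For the other sets we use a second kind of certificate. We cover a port by giving it $K$ outgoing paths, where $K$ is polylogarithmic and no two paths end in the same port. If a $2/K$ fraction of the ports of $S$ is covered like this, then $2\vol(S)$ paths start in $S$. At most $\vol(S)$ of them can end there, so the others cross the cut. Incoming paths are treated alike.

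\paragraph{Independent Levels.} The second certificate does not refer to the witness or to any other certificate. Its paths may end anywhere, even in uncovered ports. We can therefore stack $O(\log M)$ such levels, each covering most of what the previous ones left uncovered. For every $S$, a single level suffices to prove expansion, so no loss accumulates from level to level. A level that leaves too much uncovered is recomputed from scratch.

\paragraph{Cuts and Splits as Deletions.} A recomputation either succeeds or finds a sparse cut whose volume pays for the attempt. We remove the smaller side by deleting its edges one at a time, and we simulate a vertex split by deleting and re-inserting the edges that move. The data structure thus needs only two operations. We never have to show that a large part of a cluster survives pruning.

\paragraph{Origin of the Ingredients.} Charging broken witness paths to their ends, and the alternative between routing most of the demand and finding a large sparse cut, come from \cite{HKPW23}. Batching is the logarithmic method \cite{BS80}, used for pruning in \cite{NSW17}. Letting each of logarithmically many flows use only a small share of the sinks comes from undirected trimming and pruning \cite{CMPS25,MPS25,BGJV25}. Of these, \cite{MPS25} is closest, since it also keeps levels of flow certificates and strips paths from them. A similar comparison of supply and sink capacity appears in the static directed trimming of \cite{Vau26}. Matchings in both directions are from \cite{Lou10}, and completing them by fake edges is as in \cite{CGL20,BGS20}. Section~\ref{sec:route} is the standard bounded-height push-relabel method \cite{GT88,HRW20,SW19}, which we prove in full.

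\section{Preliminaries}

\paragraph{Conventions.} We assume that $m\ge2$ and that $G$ initially has $O(m)$ vertices. Logarithms are binary, and $\tO(\cdot)$ hides powers of $\log M$. The graph never has more than $2M$ ports.

\paragraph{Dynamic Graphs.} A \emph{vertex split} moves at most half of the ports of a vertex $v$ to a new vertex $v'$. The vertex $v'$ joins the cluster of $v$, and it is identified with $v$ when we compare a partition to earlier ones. Edges stay in $\ER$ after their deletion from $G$. In an undirected graph, an update acts on both edges of a pair and counts twice.

\paragraph{Paths.} A \emph{path} from port $p$ to port $q$ is a directed walk, possibly empty, from the vertex of $p$ to the vertex of $q$. We say that it \emph{starts} in $p$ and \emph{ends} in $q$, and call $p$ and $q$ its \emph{ends}. A family of paths has \emph{congestion} $c$ if it traverses no edge more than $c$ times. If $x$ of its paths lead from $S$ to $\overline S$, then $|E(S,\overline S)|\ge x/c$.

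\paragraph{Charging the Smaller Side.} We use the following fact for both clusters and vertices.

\begin{fact}\label{fact:half}
Starting from one empty bin, suppose that at most $2M$ items are inserted into bins, that empty bins may be created, that items may be deleted, and that bins may be split in two. Then the sizes of the smaller parts of all splits sum to $O(M\log M)$.
\end{fact}
\begin{proof}
Consider the sum of $x\log x$ over all bin sizes $x$. An insertion raises it by $O(\log M)$ and a deletion does not raise it. A split into sizes $1\le a\le b$ lowers it by at least $a\log\frac{a+b}{a}\ge a$.
\end{proof}

\paragraph{The Cut-Matching Game.} The game is played on an even number $N$ of nodes. In each round, the cut player names a partition $(A,B)$ with $|A|=|B|$, and an opponent answers with a perfect matching between $A$ and $B$.

\begin{theorem}[\cite{KRV09}]\label{thm:krv}
For every constant $a$ there are $T=O(\log^2M)$ and a randomized cut player with the following property. For every even $N\le 2M$ and every opponent, with probability at least $1-M^{-a}$, every node set $Y$ is left by at least $\frac12\min\{|Y|,N-|Y|\}$ edges of the first $T$ matchings, counted with multiplicity. The cut player takes time $\tO(N)$.
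\end{theorem}

In \cite{KRV09}, the number of rounds and the error probability are expressed in $N$. The form above follows by playing $O(\log M/\log N)$ games in a row, since further matchings do not shrink any cut.

\section{One-Shot Routing}\label{sec:route}

All paths and all cuts in our algorithm come from the following lemma. The graph $H$ is given by adjacency lists, and the set $B$ by its complement.

\begin{lemma}\label{lem:route}
Let $H$ be a graph with port set $P$, $|P|\le2M$. Let $A,B\subseteq P$ be non-empty and let $k\ge1$ be an integer, with $k|A|\le|B|$ and $|P\setminus B|\le|A|$. In time $\tO(k|A|/\phi)$, the procedure $\Route(H,A,B,k)$ returns a \emph{deficit} $s\ge0$ together with
\begin{enumerate}[itemsep=0pt]
\item $k|A|-s$ paths from $A$ to $B$ of congestion $3k/\phi$, such that at most $k$ start in any port and at most one ends in any port, and
\item if $s>0$, a $\phi$-sparse cut of $H$ in which both sides have volume at least $s/(3k)$.
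\end{enumerate}
\end{lemma}

Let $c=\lceil 2k/\phi\rceil\le 3k/\phi$, and choose an integer $h=O(\log M/\phi)$ with $(1+\phi/2)^{h-1}>4M^2$. The procedure keeps an integral flow $0\le f\le c$ and vertex labels $\ell$, both initially zero. An edge $(v,w)$ gives a \emph{residual arc} $v\to w$ if its flow is below $c$, and a residual arc $w\to v$ if its flow is positive.

Place $k$ tokens at each port of $A$, and call all ports of $B$ \emph{free}. Process the tokens one after another. While the current token is at vertex $v$, apply the first rule that fits.
\begin{enumerate}[label=(R\arabic*),itemsep=0pt]
\item If $v$ has a free port, the token occupies it and stops. The port is no longer free.
\item If $\ell(v)=h$, the token is \emph{stuck} and stops.
\item If a residual arc $v\to w$ has $\ell(w)=\ell(v)-1$, move the token along it and update $f$.
\item Otherwise, raise $\ell(v)$ by one.
\end{enumerate}
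Let $s$ be the number of stuck tokens. At all times,
\begin{equation}\label{eq:labels}
\ell(v)\le\ell(w)+1\text{ for all residual arcs }v\to w,\qquad \ell(v)=0\text{ if $v$ has a free port.}
\end{equation}
Indeed, a move can only create a residual arc that points upwards, and $v$ is raised only if it has no free port and no residual arc pointing downwards.

\paragraph{Proof of Item 1.} The flow $f$ carries the tokens from their initial to their final positions. Decompose it into $k|A|$ paths accordingly, and drop the $s$ paths that lead to stuck tokens.

\paragraph{Proof of Item 2.} For $1\le j\le h$, let $S_j=\{v:\ell(v)\ge j\}$ and $\mu_j=\min\{\vol(S_j),\vol(\overline{S_j})\}$. Let $z_j$ count the edges, in either direction, between labels $j$ and $j-1$. All stuck tokens lie in $S_j$. At least $s$ ports are still free, so $\vol(\overline{S_j})\ge s$ by \eqref{eq:labels}. Hence the ratio $\rho_j=\vol(\overline{S_j})/\vol(S_j)$ lies between $1/(2M)$ and $2M$.

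The vertices of label $j$ have volume at least $z_j$, and they change sides when we pass from $S_j$ to $S_{j+1}$. If $z_j\ge\phi\mu_j/2$, then the numerator of $\rho_j$ grows, or its denominator shrinks, by a factor of at least $1+\phi/2$. By the choice of $h$, this cannot happen for all $j<h$. Fix $j$ with $z_j<\phi\mu_j/2$.

Let $F$ be the net flow out of $S_j$. By \eqref{eq:labels}, a crossing edge not counted in $z_j$ is saturated if it leaves $S_j$ and empty if it enters $S_j$. At most $k\vol(S_j)$ tokens start in $S_j$, at least $s$ end in $S_j$, and at most $\vol(\overline{S_j})$ end outside it. Therefore
\[
c\,\bigl(|E_H(S_j,\overline{S_j})|-z_j\bigr)\;\le\;F\;\le\;\min\{k\vol(S_j)-s,\ \vol(\overline{S_j})\}.
\]
This gives $|E_H(S_j,\overline{S_j})|\le z_j+k\mu_j/c<\phi\mu_j$, so the cut is $\phi$-sparse. It also gives $s\le k\vol(S_j)+cz_j\le3k\vol(S_j)$. Together with $\vol(\overline{S_j})\ge s$, we obtain $\mu_j\ge s/(3k)$.

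\paragraph{Runtime Analysis.} Every port at a vertex of $S_1$ is occupied or outside $B$, so $\vol(S_1)\le2k|A|$. Hence there are at most $2hk|A|$ raises. A token starts at height at most $h$, descends with each move and ascends only through a raise. So there are at most $3hk|A|$ moves. This also bounds the total flow, and with it the time for the path decomposition.

Free ports are found with one pointer per vertex, which skips only ports that are occupied or outside $B$. An arc that fails the test in (R3) keeps failing it until $v$ is raised: labels never decrease, and a new residual arc points upwards. Thus each vertex of $S_1$ scans its edges once per label, and no other vertex reaches (R3).

Finally, one scan of $S_1$ yields all $z_j$ and $\mu_j$. We output the cut by listing its side of smaller volume, assigning isolated vertices to the other side. If the smaller side is $\overline{S_j}$, then $|P|\le2\vol(S_1)$ and we can afford to scan all ports. Afterwards we reset the entries of $f$ and $\ell$ that were touched. The total time is $O(hk|A|)$. \qed

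\section{Maintaining the Decomposition via Batching}

We now prove Theorem~\ref{thm:main}. Take $T$ from Theorem~\ref{thm:krv}, and set
\[
L=\lceil\log(2M)\rceil,\qquad K=32TL=O(\log^3M).
\]

\paragraph{High-Level Algorithm.} Fix a cluster $X$, and let $P$ be the port set of $H=G[X]$. The cluster stores \emph{levels} $1,\dots,L$. Level $i$ consists of paths in $H$ between ports of $P$, and of a set $C_i\subseteq P$ of ports that it \emph{covers}. A level may be empty. Otherwise it has the following form.

\begin{invariant}\label{inv}
\leavevmode
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Level $1$ has a directed graph $W$, the \emph{witness}, on the ports that $H$ had when the level was built. All in- and out-degrees of $W$ equal $T$. Every node set $Y$ is left, and is entered, by at least $\frac14\min\{|Y|,|V(W)\setminus Y|\}$ arcs. Some arcs $(p,q)$ own a path from $p$ to $q$. These are the paths of the level, and they have congestion $6T/\phi$. Every port in $C_1$ is a node of $W$ all of whose $2T$ arcs own a path.
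\item Level $i\ge2$ has two families of paths, one in $H$ and one in $\overleftarrow H$, each of congestion $3K/\phi$. In each family, at most $K$ paths start in any port, at most one ends in any port, and exactly $K$ start in each port of $C_i$.
\end{enumerate}
\end{invariant}

Let $U_0=P$ and $U_i=U_{i-1}\setminus C_i$. So $U_i$ contains the ports that none of the first $i$ levels covers. Level $i$ is \emph{stale} if
\[
|U_i|>|U_{i-1}|/K.
\]
The algorithm changes the graph of a cluster through two \emph{elementary operations}.
\begin{itemize}[itemsep=0pt]
\item $\Insert(e)$ adds $e$ with two new ports, which no level covers.
\item $\Delete(e)$ discards, in each level $i$, every path that uses $e$ or has a port of $e$ as an end, and removes the ends of these paths from $C_i$. It then removes $e$ and its ports. The graph $W$ stays as it is.
\end{itemize}
Both preserve Invariant~\ref{inv}, since a port is uncovered as soon as it loses a path.

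\paragraph{Initialization.} We create the cluster $V$ with empty levels, $\Insert$ all edges, and run the main loop below.

\paragraph{Update.} The deletion of an edge inside a cluster is one $\Delete$, and the insertion of a self-loop is one $\Insert$. For a vertex split, we $\Delete$ each cluster edge that has a moving port and $\Insert$ it with its new endpoints. Edges between clusters need no attention. Then we run the main loop.

\begin{quote}
\textbf{Main loop.} While some cluster $X$ has a stale level, let $i$ be its smallest stale level and let $u=|U_{i-1}|$. Attempt to build a new level $i$ as follows.
\begin{itemize}[leftmargin=*]
\item \emph{If $i=1$:} Play $T$ rounds of the cut-matching game on $P$. Given $(A,B)$, call $\Route(H,A,B,1)$ and $\Route(H,B,A,1)$. Complete each of the two resulting partial matchings to a perfect one by arbitrary pairs without paths. Add the first to $W$ directed from $A$ to $B$, and the second directed from $B$ to $A$. Answer the cut player with the first. At the end, cover the ports all of whose arcs own a path.
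\item \emph{If $i\ge2$:} Call $\Route(H,U_{i-1},P,K)$ and $\Route(\overleftarrow H,U_{i-1},P,K)$. Cover the ports in which $K$ paths start in both calls.
\end{itemize}
If every call has deficit at most $u/(8TKL)$, the attempt \emph{succeeds} and the new level replaces the old one.

Otherwise the attempt \emph{fails} at the first call with a larger deficit. Keep the old level, and perform a cut step with the cut returned by this call. To do so, let $S$ be the side of smaller volume and $\Delete$ all edges of $H$ with an endpoint in $S$. The cluster $X\setminus S$ inherits the levels of $X$. The cluster $S$ starts with empty levels, and we $\Insert$ the edges of $G[S]$ into it.
\end{quote}

The calls meet the hypotheses of Lemma~\ref{lem:route}. For $i=1$, note that $|P|$ is even. For $i\ge2$, level $1$ is not stale, so $K|U_{i-1}|\le K|U_1|\le|P|$.

\begin{claim}\label{clm:attempt}
An attempt takes time $\tO(u/\phi)$. If it succeeds, then afterwards $|U_i|\le u/(2KL)$. If it fails, then its cut is $\phi$-sparse in $G[X]$ and $\vol_H(S)=\tilde\Omega(u)$.
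\end{claim}
\begin{proof}
There are at most $2T$ calls, each with $|A|\le u$ and $k\le K$, which gives the time bound. Each unit of deficit leaves at most two ports of $U_{i-1}$ uncovered. A success therefore leaves at most $4T\cdot u/(8TKL)$ of them uncovered. For a failure, Lemma~\ref{lem:route} gives a $\phi$-sparse cut with $\vol_H(S)\ge u/(24TK^2L)$.
\end{proof}

A new level satisfies Invariant~\ref{inv} by Lemma~\ref{lem:route}, except possibly for the expansion of $W$. Suppose that the event of Theorem~\ref{thm:krv} occurs. Then at least $\frac12\min\{|Y|,|V(W)\setminus Y|\}$ arcs have exactly one endpoint in $Y$. Since all in- and out-degrees agree, half of these leave $Y$ and half enter it, as required. We bound the probability of an exception at the end of the section.

\paragraph{Analysis (Correctness).} The next lemma shows that the main loop stops only when all clusters expand.

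\begin{lemma}\label{lem:expander}
If $X$ satisfies Invariant~\ref{inv} and has no stale level, then $H=G[X]$ is a $\phi/(3K)$-expander.
\end{lemma}
\begin{proof}
We have $|U_L|\le 2M/K^L<1$, so every port is covered by some level. Take a cut of $H$ with $0<\sigma=\vol_H(S)\le\vol_H(\overline S)$. The invariant is symmetric under reversal, so it suffices to show $|E_H(S,\overline S)|\ge\phi\sigma/(3K)$.
\begin{itemize}
\item \emph{Some level $i\ge2$ covers at least $2\sigma/K$ ports of $S$.} Then at least $2\sigma$ paths of its family in $H$ start in $S$, and at most $\sigma$ end in $S$. So at least $\sigma$ paths lead to $\overline S$. Their congestion is $3K/\phi$, which proves the bound.

\item \emph{Otherwise,} at most $2L\sigma/K=\sigma/(16T)$ ports of $S$ lie in $U_1$. Let $Y\subseteq C_1$ be the set of the other ports of $S$, so $|Y|\ge\sigma/2$. Since $|U_1|\le|P|/K\le\vol_H(\overline S)/2$, the side $\overline S$ also has at least $\sigma/2$ ports in $C_1$. Hence at least $\sigma/8$ arcs of $W$ leave $Y$.

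Each of these arcs owns a path, because its tail is covered. The path ends in a port of $P\setminus Y$, which lies in $\overline S$ or is one of the ports of $S$ in $U_1$. The latter receive at most $T\cdot\sigma/(16T)$ arcs. So at least $\sigma/16$ paths lead from $S$ to $\overline S$, and $|E_H(S,\overline S)|\ge\phi\sigma/(96T)\ge\phi\sigma/(3K)$. \qedhere
\end{itemize}
\end{proof}

\paragraph{Analysis (Set $\ER$).} Item 1 of Theorem~\ref{thm:main} holds by Claim~\ref{clm:attempt}. For Item 2, apply Fact~\ref{fact:half} with the clusters as bins and the ports of $G[X]$ as the items in bin $X$. A cut step splits a bin and then deletes items, while a vertex split changes no bin size. Therefore
\begin{equation}\label{eq:cuts}
\sum_{\text{cut steps}}\vol_H(S)=O(M\log M).
\end{equation}
Each cut step adds at most $2\phi\vol_H(S)$ edges to $\ER$, so $|\ER|=O(\phi M\log M)$.

For acyclicity, keep the clusters in a linear order. In a cut step, put the two sides in the place of $X$, ordered so that the backward edges between them join $\ER$. Updates create no edges between clusters. Hence all edges between clusters that are not in $\ER$ point forward. If $G$ is undirected, there are no such edges.

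\paragraph{Analysis (Run-time).} By Fact~\ref{fact:half} with the vertices as bins, the vertex splits move $O(M\log M)$ ports in total. A cut step takes $O(\vol_H(S))$ elementary operations. By \eqref{eq:cuts}, there are thus $O(M\log M)$ elementary operations overall.

By Claim~\ref{clm:attempt} and \eqref{eq:cuts}, the values $u$ of the failed attempts sum to $\tO(M)$. For the successful attempts, consider the potential
\[
\Phi=\sum_{X\in\cX}\ \sum_{j=1}^{L}|U_j(X)|,
\]
which starts at zero and is never negative.
\begin{itemize}
\item \emph{An elementary operation raises $\Phi$ by $\tO(1/\phi)$.} An $\Insert$ adds $2L$. In each level, an edge lies on at most $6K/\phi$ paths and a port is an end of at most $2K+2$ paths. So a $\Delete$ discards $O(LK/\phi)$ paths. Each of them uncovers at most two ports and adds at most $2L$.
\item \emph{A successful attempt lowers $\Phi$ by at least $u/(2K)$.} The sets $U_j$ with $j<i$ do not change. Before the attempt, $\sum_{j\ge i}|U_j|\ge|U_i|>u/K$ because level $i$ is stale. Afterwards, $\sum_{j\ge i}|U_j|\le L|U_i|\le u/(2K)$ by Claim~\ref{clm:attempt}.
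\end{itemize}
The values $u$ of the successful attempts therefore sum to $\tO(M/\phi)$. In particular, the main loop terminates, and all attempts together take time $\tO(M/\phi^2)$.

The bookkeeping fits within this bound. Each edge and each port keeps a list of its paths, and each $U_j$ is a doubly linked list with a size counter. A path is stored and discarded at most once, and a port enters and leaves the set $C_i$ of a given level at most once. We charge this to the attempt that built the level. A cluster is tested for stale levels, in time $O(L)$, whenever it changes. This proves Item 4.

\paragraph{Analysis (Success Probability).} The bounds above do not rely on the expansion of $W$, so they hold on every execution. A game ends either in a cut step or in a level $1$ that is not stale. In the second case, the level stays so until the next elementary operation on its cluster. Hence $O(M\log M)$ games are played.

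Each game uses fresh random bits and is over before the adversary acts again. So Theorem~\ref{thm:krv} applies to it conditioned on the entire past (think of an abandoned game as being completed arbitrarily). By a union bound, Invariant~\ref{inv} holds throughout with probability $1-O(M^{1-a}\log M)$. Lemma~\ref{lem:expander} then gives Item 3, which completes the proof of Theorem~\ref{thm:main}. \qed

\begin{remark}[Few deletions]
Without vertex splits and with $t$ edge deletions, the same algorithm runs in time $\tO(M/\phi+t/\phi^2)$. Consider the paths discarded in a cut step. At most $\tO(\vol_H(S))$ of them have a deleted port as an end. Each of the others starts and ends outside $S$ but visits $S$, so it crosses the cut in its sparse direction. There are at most $\phi\vol_H(S)\cdot6KL/\phi$ of those. By \eqref{eq:cuts}, all cut steps together raise $\Phi$ by only $\tO(M)$, so the total increase of $\Phi$ is $\tO(M+t/\phi)$.
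\end{remark}

\begin{remark}[Randomness]
Only the cut player is randomized. If it is replaced by one that reaches expansion $\alpha$ instead of $\frac12$ in $T$ rounds, the proof goes through with $K=\lceil16TL/\alpha\rceil$. A deterministic cut player with almost-linear time and $T,1/\alpha=M^{o(1)}$ (see \cite{CGL20}) thus gives a deterministic algorithm with subpolynomial overhead.
\end{remark}

\end{document}
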